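\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{main}{Main result}
\newcommand{\ea}{\epsilon_{\rm abs}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Counter-propagating waves in a weakly reflecting channel:\\
onset, blinking states and the convective/absolute transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyse two counter-propagating waves, governed by coupled complex Ginzburg--Landau equations, in a channel of large length $L$ whose ends have a small reflection coefficient $r$. We prove that the onset lies within $O(L^{-2})$ of the absolute threshold if and only if $|r|=O(Le^{-L/\xi_{\rm abs}})$. This is essentially the square of the bound used previously. When waves appear in the convective range, we reduce the equations to a one-dimensional map, iterated once per transit. For real coefficients we obtain stable symmetric and asymmetric patterns and a Hopf bifurcation to blinking states. For $r=e^{-\beta L}$ with $1/2<\beta\xi_{\rm abs}<1$, we prove that the absolute threshold is not the onset of waves: it is the point at which a stable steady pattern reappears.
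\end{abstract}

\noindent{\it Keywords:} Ginzburg--Landau equation; convective/absolute transition; wall reflection; blinking states; iterated map.

\tableofcontents

\section*{Introduction}

Waves with a non-zero group velocity can sustain themselves in a finite channel in two ways. The instability may be absolute, so that growth overcomes advection at a fixed position. It may also be convective, with the end walls returning each wave packet for a new round of amplification.

These mechanisms have mostly been studied apart. The absolute onset of a single wave is described in \cite{TPK,CC}, and rigorous results on large domains are given in \cite{SS,ADSS}. For two waves, Cross derived the reflection threshold, and simulations showed confined, blinking and filling states \cite{Cross86,Cross88,CK}. Dangelmayr and Knobloch analysed a small-amplitude normal form with broken translation symmetry \cite{DK}. Martel and Vega derived, by formal asymptotics, a hyperbolic system with steady, periodic and chaotic states \cite{MV96,MV98}. It applies within $O(1/L)$ of the convective threshold, and so does not see the absolute one.

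Garnier, Chiffaudel and Daviaud \cite{GCD} observed hydrothermal waves in a channel with poorly reflecting ends. They found a delayed onset, followed by symmetric, asymmetric, blinking and single-wave states. They identified the onset with the absolute threshold, on the condition that this threshold lies below that of Cross. They left open the construction of a two-wave theory containing the convective/absolute transition, the reflections and the nonlinear coupling together. We give such a theory, with proofs, for long weakly reflecting channels. To our knowledge, the reduction to a map and the stability results drawn from it are new.

Section~\ref{s:model} presents the model and the main result. In Section~\ref{s:onset} we locate the onset for all complex coefficients and correct the criterion of \cite{GCD}. Section~\ref{s:map} reduces the convective regime to a map, for complex coefficients with $|c_2|<\sqrt3$.

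The last two sections concern real coefficients. Section~\ref{s:second} deals with steady patterns and their loss of stability. In Section~\ref{s:abs} we show that a single wave is stable in the absolute regime.

\section{The bounded channel and the two-wave model}\label{s:model}

We use the equations of \cite{GCD} in units where $\tau_0=\xi_0=g=1$, after removing $c_0$ by a phase rotation:
\begin{equation}\label{cgl}
\begin{aligned}
A_t+sA_x&=\epsilon A+DA_{xx}-(g_1|A|^2+g_2|B|^2)A,\\
B_t-sB_x&=\epsilon B+DB_{xx}-(g_1|B|^2+g_2|A|^2)B .
\end{aligned}
\end{equation}
Here $0<x<L$, $s>0$, $D=1+ic_1$, $g_1=1+ic_2$ and $g_2=\lambda+i\mu$ with $\lambda\ge0$. Boundary conditions are not specified in \cite{GCD}. We let each wave leave freely and return a fraction $r\in\mathbb C$, $|r|<1$, of its flux to the other:
\begin{equation}\label{bc}
\begin{aligned}
B_x&=0,& sA-DA_x&=rsB&&\text{at }x=0,\\
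A_x&=0,& sB+DB_x&=rsA&&\text{at }x=L .
\end{aligned}
\end{equation}
Initial data are taken in $H^1$. Solutions are then global, by standard parabolic theory and the energy estimate of Section~\ref{s:onset}. We set
\[
\alpha=\frac1{\xi_{\rm abs}}=\frac{s}{2|D|^2},\qquad
\ea=|D|^2\alpha^2,\qquad \beta=\frac1L\ln\frac1{|r|}\in(0,\infty].
\]

It is convenient to make both waves travel to the right and to remove their spatial growth. For $0<\kappa\le\alpha$ put
\[
h=|D|^2\kappa,\quad v=s-2h,\quad
\epsilon_\kappa=\ea-|D|^2(\alpha-\kappa)^2,\quad R=re^{\kappa\bar DL}.
\]
Write $u_1(x)=A(x)$, $u_2(x)=B(L-x)$ and
$u_j=e^{ic_1\epsilon_\kappa t-\kappa\bar D(L-x)}w_j$. Let $j'$ be the other index, and $\tilde w_j(x)=w_{j'}(L-x)$. Then
\begin{gather}
\partial_tw_j+vw_j'-Dw_j''+\big(g_1e^{-2\kappa(L-x)}|w_j|^2+g_2e^{-2\kappa x}|\tilde w_j|^2\big)w_j=(\epsilon-\epsilon_\kappa)w_j,\label{w}\\
(v+h)w_j(0)-Dw_j'(0)=sRw_{j'}(L),\qquad Dw_j'(L)+hw_j(L)=0.\label{wbc}
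\end{gather}
We call $x=0$ the inlet and $x=L$ the outlet of each wave.

In the convective range $0<\epsilon<\ea$ we choose $\kappa$ so that $\epsilon_\kappa=\epsilon$. The transport velocity, the transit time and the linear gain per transit are then
\begin{equation}\label{K}
v=s\sqrt{1-\epsilon/\ea},\qquad \tau=\frac Lv,\qquad K=\frac{sv}{(v+h)^2}\,R .
\end{equation}

By the \emph{real case} we mean $c_1=c_2=\mu=0$, $0\le r<1$ and real amplitudes. A \emph{steady pattern} is then a non-zero steady solution with $A,B\ge0$. It is \emph{stable} if all its eigenvalues have negative real part, and \emph{unstable} if one has positive real part. Let
\[
\epsilon_0=\ea-|D|^2\max(\alpha-\beta,0)^2 .
\]

\begin{main}
Consider the real case with $\lambda>1$ and $r=e^{-\beta L}$, where $\alpha/2<\beta<\alpha$. Fix $\epsilon$ and take $L$ large.
\begin{enumerate}
\item If $\epsilon<\epsilon_0$, every solution tends to zero.
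\item If $\epsilon_0<\epsilon<\ea$, the rest state and all steady patterns are unstable.
\item If $\epsilon>\ea$, there is a stable steady pattern which is, up to $O(r)$, a single wave filling the channel.
\end{enumerate}
\end{main}

This follows from Theorems~\ref{t1}, \ref{t3}(d) and \ref{t4}. In case~2 we have $\beta<\kappa<2\beta$, so $K\to\infty$ while $r^2e^{\kappa L}$ is exponentially small. Theorem~\ref{t3} also describes the bifurcations at finite $K$, which lead from case~1 to case~2. Below, $C$ and $c$ denote positive constants independent of $L$.

\section{Onset of the primary instability}\label{s:onset}

\subsection{Description of the thresholds}

Let $\epsilon_c$ be the linear threshold of the rest state. Put $q=\alpha\bar D=s/(2D)$ and $\eta=2re^{qL}/(qL)$, so that
\[
|\eta|=\frac{|r|}{r_*},\qquad r_*=\tfrac12\sqrt{\ea}\;L\,e^{-L/\xi_{\rm abs}} .
\]

\begin{theorem}\label{t1}
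Let $c_1,c_2,\mu$ be arbitrary and $\lambda\ge0$.
\begin{enumerate}
\item[(a)] For every $L$ and $\epsilon<\epsilon_0$, all solutions decay exponentially in $L^2$. In particular $\epsilon_c\ge\epsilon_0$.
\item[(b)] If $L\to\infty$ and $\eta\to\eta_\infty\in\mathbb C$, then
\[
L^2(\ea-\epsilon_c)\to\max\{\Re(D\zeta^2):\ \zeta^{-1}\sinh\zeta=\pm\eta_\infty\}.
\]
The limit is $-\pi^2$ when $\eta_\infty=0$.
\item[(c)] If $L\to\infty$ and $|\eta|\to\infty$, then $L^2(\ea-\epsilon_c)\to+\infty$. For fixed $\beta\in(0,\alpha)$ we have $\epsilon_c=\epsilon_0+O(1/L)$.
\end{enumerate}
\end{theorem}

\subsection{Derivation}

(a) Multiply \eqref{w} by $\bar w_j$, integrate, and drop the non-positive quartic terms:
\begin{multline*}
\frac12\frac d{dt}\sum_j\|w_j\|^2\le\sum_j\Big[(\epsilon-\epsilon_\kappa)\|w_j\|^2-\|w_j'\|^2\\
-\frac s2\big(|w_j(0)|^2+|w_j(L)|^2\big)+s|R|\,|w_j(0)|\,|w_{j'}(L)|\Big].
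\end{multline*}
Take $\kappa=\min(\alpha,\beta)$. Then $|R|\le1$, so the boundary terms have a non-positive sum, and $\epsilon_\kappa=\epsilon_0$. This proves (a).

Linear modes can be taken with $u_2=\pm u_1$. The outlet condition gives
\[
u_1=e^{\sigma t-q(L-x)}\Big[\cosh p(L-x)+\frac qp\sinh p(L-x)\Big],\qquad
\sigma=\epsilon-\frac{s^2}{4D}+Dp^2 .
\]
The inlet condition becomes
\begin{equation}\label{char}
\frac{(q+p)^2e^{pL}-(q-p)^2e^{-pL}}{4qp}=\pm re^{qL}.
\end{equation}
Thus $\ea-\epsilon_c$ is the maximum of $\Re(Dp^2)$ over the roots, which we take with $\Re p\ge0$.

(b) Put $p=\zeta/L$. The left side of \eqref{char}, divided by $qL/2$, tends locally uniformly to $\zeta^{-1}\sinh\zeta$. The limit is an entire function of order $1/2$ in $\zeta^2$, so it takes every value. By Hurwitz's theorem the bounded roots converge.

It remains to exclude roots with $|\zeta|\to\infty$ and $\Re(D\zeta^2)$ bounded below. Such roots satisfy $\Re\zeta\ge c|\zeta|$. Also $|q+p|\ge\alpha$ and $|q-p|\le C|q+p|$. The left side of \eqref{char} is therefore at least $cLe^{c|\zeta|}/|\zeta|$ in modulus, whereas the right side is $O(L)$. This is impossible.

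(c) Regard $K$ as a function of $\kappa'=\alpha-\kappa$:
\[
|K|=\frac{4\alpha\kappa'}{(\alpha+\kappa')^2}\,|r|\,e^{(\alpha-\kappa')L}.
\]
It equals $|r|<1$ at $\kappa'=\alpha$, and tends to infinity at $\kappa'=N/L$ for each fixed $N>0$. Hence the largest solution $\kappa'<\alpha$ of $|K|=1$ satisfies $\kappa'L\to\infty$.

With $p=\kappa'\bar D+\zeta/L$, equation \eqref{char} reads $e^\zeta(1+o(1))=\pm K$, locally uniformly in $\zeta$. Rouch\'e's theorem gives a bounded root. Therefore
\[
\ea-\epsilon_c\ge|D|^2\kappa'^2\big(1-O(1/(\kappa'L))\big).
\]
For fixed $\beta<\alpha$ we have $\kappa'=\alpha-\beta+O(1/L)$, and (a) supplies the opposite bound. \qed

\subsection{Discussion}

\subsubsection{Onset shift}

Cross's threshold is $\epsilon_r=s\beta$. The criterion $\ea<\epsilon_r$ of \cite{GCD} therefore means $\beta>\alpha/2$, that is $|r|<e^{-L/(2\xi_{\rm abs})}$. Theorem~\ref{t1} shows that an absolute onset requires $|r|\lesssim r_*$, which is far more restrictive. The reason is that $\epsilon_r$ is only the tangent at $\beta=0$ to the parabola $\epsilon_0=s\beta-|D|^2\beta^2$. The range of $\beta$ in the main result is exactly that in which the older criterion wrongly predicts an absolute onset.

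With the values $L=35$ and $\ea=0.18$ of \cite{GCD}, we find $r_*\approx3\times10^{-6}$ for $c_1=0$. It reaches $10^{-3}$, the lower end of the range quoted there for $|r|$, only when $|c_1|\gtrsim1.3$. These figures are indicative, since they apply an asymptotic result at finite $L$. They suggest that reflections should not be neglected at the observed onset.

\subsubsection{Nature of the transition}

The estimate in (a) adapts to reflecting walls the weighted energy method used to prove that Ginzburg--Landau fronts are pulled \cite{CE,ESS}. For each fixed $\beta>0$, the linear threshold and the threshold of global decay have the same limit $\epsilon_0$. In the cubic model, finite disturbances therefore cannot lower the onset by an amount that persists as $L\to\infty$.

\section{Reduction of the convective regime to a map}\label{s:map}

In this section $0<\epsilon<\ea$ and $|c_2|<\sqrt3$. The second condition makes the cubic term monotone, a property used for instance in \cite{OY}. Indeed, integrating the derivative of $a\mapsto g_1|a|^2a$ along a segment gives
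\begin{equation}\label{mono}
\Re\big[g_1(|a|^2a-|b|^2b)\overline{(a-b)}\big]\ge c_*(|a|+|b|)^2|a-b|^2,\qquad c_*=\frac{2-|g_1|}{12}>0.
\end{equation}

\subsection{Wall layers}

Let $y\ge0$ be the distance to a wall. A wave arriving with amplitude $z\in\mathbb C$ has a profile $\Phi(y;z)$. The reflected wave has a profile $R\Psi(y;z)$, and must cross the incoming one. With $P=g_2e^{-2\kappa y}|\Phi|^2$, these profiles and an adjoint profile $Y$ solve
\begin{equation}\label{layers}
\begin{aligned}
D\Phi''+v\Phi'&=g_1e^{-2\kappa y}|\Phi|^2\Phi,&D\Phi'(0)&=h\Phi(0),&&\Phi(\infty)=z,\\
DY''+vY'&=PY,&DY'(0)&=hY(0),&&Y(\infty)=1,\\
D\Psi''-v\Psi'&=P\Psi,&D\Psi'(0)&=(v+h)\Psi(0)-s\Phi(0),&&\Psi\text{ bounded}.
\end{aligned}
\end{equation}

\begin{lemma}\label{l1}
The profiles exist, are unique and are real-analytic in $z$. They and their derivatives converge exponentially as $y\to\infty$, locally uniformly in $z$. Moreover
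\[
R\Psi(\infty;z)=Kf(z),\qquad f(z)=\frac{(v+h)^2}{v^2}\,\Phi(0;z)Y(0;z),
\]
with $f(z)=z+O(|z|^3)$ and $f(e^{i\theta}z)=e^{i\theta}f(z)$.
\end{lemma}

\begin{proof}
Fix a small $\rho>0$ and seek $\Phi=z+\phi$ with $e^{\rho y}\phi\in H^1$. Tested against $e^{2\rho y}\bar\phi$, the linear part $-D\phi''-v\phi'$, with its homogeneous boundary condition, has real part at least
\[
\frac s2|\phi(0)|^2+\int_0^\infty e^{2\rho y}\Big(\frac12|\phi'|^2+\rho(v-2\rho|D|^2)|\phi|^2\Big)dy .
\]
By \eqref{mono} the full problem is strongly monotone. The Browder--Minty theorem gives a unique solution, and the implicit function theorem gives analyticity. The same estimate gives $Y$, since $\Re P\ge0$.

The bounded solutions of the third equation are the multiples of the solution of the Volterra equation
\[
\Psi_0(y)=1+\frac1v\int_y^\infty\big(1-e^{-v(y'-y)/D}\big)P\Psi_0\,dy'.
\]
The quantity $(v\Psi_0-D\Psi_0')Y+D\Psi_0Y'$ is constant. Comparing its values at $0$ and $\infty$ gives $Y(0)[(v+h)\Psi_0(0)-D\Psi_0'(0)]=v$. Hence $\Psi=(s/v)\Phi(0)Y(0)\Psi_0$.

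Finally, $Y(0)$ and $\Phi(0)/z$ equal $v/(v+h)+O(|z|^2)$ for small $z$. The phase symmetry follows from uniqueness.
\end{proof}

\subsection{The transit map}

Let $z_1,z_2$ be $C^2$ functions on $[0,\infty)$ that obey
\begin{equation}\label{map}
z_j(\theta+1)=Kf\big(z_{j'}(\theta)\big).
\end{equation}
With $\theta=t/\tau$, define $Z_j=z_j(\theta+1-x/L)$ and
\[
W_j=Z_j+\big[\Phi(L-x;z_j(\theta))-z_j(\theta)\big]+R\big[\Psi(x;z_{j'}(\theta))-\Psi(\infty;z_{j'}(\theta))\big].
\]

\begin{theorem}\label{t2}
Fix $K\in\mathbb C$ and $N>0$, and let $r$ be determined by \eqref{K}. For large $L$, every solution of \eqref{w}--\eqref{wbc} satisfies, with $d_j=w_j-W_j$ and $0\le t\le N\tau$,
\[
\sum_j\Big(\|d_j(t)\|^2+\int_0^t|d_j(L,t')|^2dt'\Big)\le C\sum_j\|d_j(0)\|^2+\frac{C'}L .
\]
The constant $C$ depends on the $z_j$ only through their supremum on $[0,N+1]$. The constant $C'$ also depends on their $C^2$ norms.
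\end{theorem}

For non-zero $z_j$ the norm $\|W_j\|$ is of order $\sqrt L$, so the relative error is $O(1/L)$ for data $w_j=W_j$. Any bounded $z_j$ on $[0,1]$ can be approximated by smooth functions supported in $(0,1)$, and these extend smoothly by \eqref{map}. Consequently, for bounded profiles, $\|w_j-Z_j\|^2=o(L)$ holds up to time $N\tau$ if it holds initially.

\begin{proof}
We have $\partial_tZ_j+vZ_j'=0$ and $Z_j''=O(L^{-2})$. By \eqref{map}, $Z_j(0,t)=Kf(z_{j'}(\theta))$. Lemma~\ref{l1} then gives
\[
|W_j-R\Psi(x)|\le C'\Big(\frac xL+e^{-c(L-x)}\Big),\qquad
|W_j-\Phi(L-x)|\le C'\Big(\frac{L-x}L+e^{-cx}\Big).
\]
Thus $W_j$ solves \eqref{w} with an error $O(L^{-2})+O(L^{-1})(e^{-cx}+e^{-c(L-x)})$, and \eqref{wbc} with an error $O(L^{-1})$.

Let $\chi=e^{2\Theta x/L}$, with $\Theta$ to be chosen, and $E=\sum_j\int\chi|d_j|^2$. Test the equation for $d_j$ against $\chi\bar d_j$. The linear terms contribute to $\frac12\dot E$ at most
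\[
\frac CLE-\sum_j\Big[\frac12\int\chi|d_j'|^2+\frac s2|d_j(0)|^2+\frac s2e^{2\Theta}|d_j(L)|^2-s|R||d_j(0)||d_{j'}(L)|\Big].
\]
If $e^{2\Theta}\ge4|R|^2$, the last term uses at most half of the two boundary terms.

By \eqref{mono}, the self-interaction of wave $j'$ contributes at most $-S_j$, where, after the change $x\to L-x$,
\[
S_j=c_*\int\chi(L-x)e^{-2\kappa x}(|\tilde w_j|+|\tilde W_j|)^2|\tilde d_j|^2dx .
\]
In the cross-interaction of wave $j$, write
\[
|\tilde w_j|^2w_j-|\tilde W_j|^2W_j=|\tilde w_j|^2d_j+(|\tilde w_j|^2-|\tilde W_j|^2)W_j .
\]
The first term is dissipative because $\lambda\ge0$. By Young's inequality, the second contributes at most
\[
S_j+C\int\frac{\chi(x)^2}{\chi(L-x)}e^{-2\kappa x}|d_j|^2
\le S_j+Ce^{-2\Theta}\big(|d_j(0)|^2+\|d_j'\|^2\big),
\]
provided $L\ge6\Theta/\kappa$. This last $C$ does not depend on $\Theta$. The terms $S_j$ cancel, and the remainder is absorbed once $\Theta$ is fixed large enough.

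The errors of $W_j$ contribute at most
\[
C'L^{-3/2}E^{1/2}+C'L^{-1}\sum_j\big(|d_j(0)|+|d_j(L)|+\|d_j'\|\big).
\]
Hence $\dot E+c\sum_j|d_j(L)|^2\le CE/L+C'/L^2$, and Gronwall's lemma completes the proof.
\end{proof}

\subsection{Shape of the map}\label{s:shape}

From now on we consider the real case, where $h=\kappa$ and $\epsilon=\kappa^2+v\kappa$. Put $z=e^m$, $\Lambda=\ln K$ and $F(m)=\ln f(e^m)$. The map becomes $m\mapsto\Lambda+F(m)$.

By \eqref{layers}, $\Phi$ and $Y$ are positive and increasing, and $\Psi$ is positive and decreasing. The physical amplitude $U=e^{-\kappa y}\Phi$ solves
\begin{equation}\label{U}
U''+sU'+(\epsilon-U^2)U=0,\qquad U'(0)=0,\qquad U(\infty)=0 .
\end{equation}
It therefore decreases from a value $a=U(0)<\sqrt\epsilon$. The non-negative functions $p_\Phi=\Phi'/\Phi$, $p_Y=Y'/Y$ and $p_\Psi=-\Psi'/\Psi$ satisfy
\begin{equation}\label{ric}
p_\Phi'=U^2-vp_\Phi-p_\Phi^2,\quad p_Y'=\lambda U^2-vp_Y-p_Y^2,\quad p_\Psi'=p_\Psi^2+vp_\Psi-\lambda U^2,
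\end{equation}
with $p_\Phi(0)=p_Y(0)=\kappa$ and $p_\Psi(\infty)=0$.

Define the front position $y_F=\max(0,\kappa^{-1}\ln(z/\sqrt\epsilon))$. Since $\Phi\le z$, equations \eqref{ric} give, uniformly in $m$,
\begin{equation}\label{est}
U\le\sqrt\epsilon\min(1,e^{-\kappa(y-y_F)}),\qquad
p_\Phi,\,p_Y,\,p_\Psi\le C\min(1,e^{-c(y-y_F)}).
\end{equation}
Integrating $p_\Phi$ shows that $\Phi\ge cz$ for $y\ge y_F$. Hence
\begin{equation}\label{low}
U\ge c\min(1,e^{-\kappa(y-y_F)})\qquad\text{when }y_F>0 .
\end{equation}

We shall need the response of a wall to a perturbation $\propto e^{\sigma t}$. Let $n$ and $n_{\rm r}$ be the relative perturbations of the incoming and reflected waves, and let $k$ be an adjoint function. With $T=(v+p_Y+p_\Psi)^{-1}\le1/v$, they solve
\begin{equation}\label{pert}
\begin{aligned}
\sigma n&=n''+(v+2p_\Phi)n'-2U^2n,&&n'(0)=0,\\
\sigma n_{\rm r}&=n_{\rm r}''-(v+2p_\Psi)n_{\rm r}'-2\lambda U^2n,&&n_{\rm r}(0)-T(0)n_{\rm r}'(0)=n(0),\\
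\sigma k&=k''+(v+2p_Y)k',&&k'(0)=0,\quad k(0)=1 .
\end{aligned}
\end{equation}
Differentiation, using $T'=(p_Y-p_\Psi)T$, verifies the identity
\begin{equation}\label{green}
kn_{\rm r}+T(k'n_{\rm r}-kn_{\rm r}')=n(0)-2\lambda\int_0^yU^2Tnk\,dy'.
\end{equation}

\begin{lemma}\label{l2}
Let $\lambda>0$. Then $F'<1$ everywhere. As $m\to-\infty$, $F(m)-m\to0$ and $F'\to1$. As $m\to+\infty$,
\[
F'\to-\gamma,\qquad\gamma=\frac{\sqrt{v^2+4\lambda\epsilon}-v}{\sqrt{v^2+4\epsilon}-v}.
\]
In particular, $\gamma>1$ exactly when $\lambda>1$.
\end{lemma}

\begin{proof}
The limits at $-\infty$ follow from Lemma~\ref{l1}. For $\sigma=0$, equations \eqref{pert} are solved by $n=\partial_m\ln\Phi$, $n_{\rm r}=\partial_m\ln\Psi$ and $k=1$. Since $n(\infty)=1$, the maximum principle gives $0<n<1$. By \eqref{green},
\[
F'=n(0)-2\lambda\int_0^\infty U^2Tn<1 .
\]

Let $m\to\infty$. Integrating \eqref{U} gives $\int(\epsilon-U^2)U=sa$. With \eqref{low} this implies $\epsilon-a^2\le C/y_F\to0$.

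The translation mode $n_*=-U'/(\kappa U)$ solves the same differential equation as $n$. It has $n_*(0)=0$, $n_*'(0)=(\epsilon-a^2)/\kappa$ and $n_*(\infty)=1$. By the maximum principle, $d=n-n_*$ is positive and decreases to zero. Integrating its equation yields
\[
vd(0)+2\int U^2d\le(\epsilon-a^2)/\kappa .
\]
We may therefore replace $n$ by $n_*$ in the formula for $F'$, with an error $o(1)$. By \eqref{ric}, $[T(p_Yp_\Psi+\lambda U^2)]'=\lambda(U^2)'T$. Hence
\[
F'=\frac\lambda\kappa\int_0^\infty(U^2)'T+o(1)
=-\frac{\kappa p_\Psi(0)+\lambda a^2}{\kappa(v+\kappa+p_\Psi(0))}+o(1).
\]
Now $U\to\sqrt\epsilon$ locally uniformly, and the equation for $p_\Psi$ is contracting towards $y=0$. So $p_\Psi(0)$ tends to the positive root $p$ of $p^2+vp=\lambda\epsilon$. The limit of $F'$ is $-p/\kappa=-\gamma$.
\end{proof}

\subsection{Discussion}

Reducing a feedback loop to a map is a familiar idea, for example in optical cavities \cite{Ikeda}. Here the map folds because a strong incoming wave suppresses its own reflection. By phase symmetry, the moduli $|z_j|$ obey a closed one-dimensional map even for complex coefficients.

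The following formal limit is not used in any proof. For $\epsilon\ll\ea$ one may drop the second derivatives in \eqref{layers}. The intensity $I=|z|^2/\epsilon$ then obeys
\[
I\mapsto|K|^2\frac{I}{(1+I)^{1+\lambda}},
\]
which is Hassell's map from population dynamics \cite{Hassell}. Its fixed point undergoes period doubling only if $\lambda>1$.

In the real case the map is chaotic for $\lambda>1$ and large $K$. By Lemma~\ref{l2}, it tends in the variable $m/\Lambda$ to the skew tent map $\xi\mapsto1+\min(\xi,-\gamma\xi)$. An iterate of the latter is expanding on the invariant interval $[1-\gamma,1]$. Some iterate therefore has a horseshoe, which survives small uniform perturbations \cite{ALM}. By Theorem~\ref{t2}, a long channel follows the resulting orbits for any prescribed number of transits.

\section{Secondary instabilities: asymmetric and blinking states}\label{s:second}

\subsection{Description of the states}

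We remain in the real case, with $\lambda>1$, $r>0$ and $0<\epsilon<\ea$. A \emph{cycle} is an ordered pair $(m_1,m_2)$ such that
\begin{equation}\label{cycle}
m_j=\Lambda+F(m_{j'}),\qquad j=1,2 .
\end{equation}
Its multiplier is $M=F'(m_1)F'(m_2)$.

\begin{theorem}\label{t3}
The following statements hold for large $L$.
\begin{enumerate}
\item[(a)] Fix $K>1$ such that no cycle has $|M|=1$. Steady patterns then correspond one-to-one to cycles. They are stable if $|M|<1$ and unstable if $|M|>1$.
\item[(b)] For fixed $K>1$ close to $1$, there is exactly one steady pattern. It is symmetric and stable.
\item[(c)] There is $K_b>1$ such that, for fixed $K$ slightly below $K_b$, a mirror pair of asymmetric patterns is stable. At $K=K_b+o(1)$, time-periodic solutions of period $4\tau(1+o(1))$ bifurcate from each of them.
\item[(d)] There is $K_0$ with the following property. For each $\delta>0$ and $L\ge L_0(\delta)$, all steady patterns are unstable whenever $K\ge K_0$ and
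\begin{equation}\label{sep}
r^2e^{\kappa L}\le e^{-\delta L}.
\end{equation}
\end{enumerate}
\end{theorem}

Condition \eqref{sep} holds for fixed $K$ with any $\delta<\kappa$, and we assume it throughout the proof. We write $X\simeq X'$ for $|X-X'|\le Ce^{-cL}$, with constants independent of $K\ge1$. Powers of $L$ are absorbed by reducing $c$. We put $\ell=L/2$.

\subsection{Profiles of the steady patterns}\label{s:prof}

By the maximum principle, any steady pattern satisfies $0<u_j\le\sqrt\epsilon$. Since $(e^{-vx}w_j')'>0$ and $w_j'(L)<0$, each $w_j$ decreases. The inlet condition then gives $w_j\le CR$, that is $u_j\le Cre^{\kappa x}$. By \eqref{sep}, $u_j\simeq0$ on the inlet half $x\le\ell$.

Choose $m_j$ so that $U(\ell;m_j)=u_j(\ell)$. This is possible by continuity, \eqref{est} and \eqref{low}. Moreover, \eqref{low} shows that $\ell-y_{F,j}\ge cL$.

On the outlet half, put $\hat u(y)=u_j(L-y)$ and $d=\ln(\hat u/U)$. Then
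\[
d''+\Big(s+\frac{\hat u'}{\hat u}+\frac{U'}U\Big)d'-(\hat u^2-U^2)=\lambda u_{j'}(y)^2\simeq0,\qquad d'(0)=d(\ell)=0 .
\]
The drift is at least $v$, and $\hat u^2-U^2$ is a bounded non-negative multiple of $d$. Comparison with multiples of $\ell-y$ gives $d\simeq0$. Integrating the equation gives $d'\simeq0$.

On the inlet half, $-w_j'/w_j\ge0$ solves the equation for $p_\Psi(\cdot\,;m_{j'})$, up to an exponentially small term. Both functions are $\simeq0$ at $x=\ell$, by \eqref{est} and the previous step. The equation is contracting towards $x=0$, so $-w_j'/w_j\simeq p_\Psi$ on the whole half. The inlet condition then gives $\ln w_j\simeq\ln R\Psi(\cdot\,;m_{j'})$.

Comparing the two descriptions at $x=\ell$, we obtain
\begin{equation}\label{approx}
m_j\simeq\Lambda+F(m_{j'}).
\end{equation}

\subsection{Spectrum}\label{s:spec}

\subsubsection{Reduction to a scalar equation}

A perturbation $u_jn_je^{\sigma t}$ satisfies
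\begin{gather}
\sigma n_j-n_j''+\Big(v-\frac{2w_j'}{w_j}\Big)n_j'+2u_j^2n_j=-2\lambda\tilde u_j^2\tilde n_j,\label{lin}\\
n_j'(L)=0,\qquad n_j(0)-\frac{n_j'(0)}{v+\kappa-w_j'(0)/w_j(0)}=n_{j'}(L).\nonumber
\end{gather}
Eigenvalues with $\Re\sigma\ge0$ satisfy $|\sigma|\le C$. This follows from the energy identity for $u_jn_j$, because the potentials and boundary coefficients are bounded.

Let $|\sigma|\le C$ and $\Re\sigma\ge-v/(2L)$. The function $e^{x/L}$ is a strict barrier for the modulus of solutions of the scalar problem on the left of \eqref{lin}. That problem therefore has an inverse of norm $O(L)$ in the supremum norm, and \eqref{lin} is a fixed-point equation for $(n_1,n_2)$.

By Section~\ref{s:prof}, we change the fixed-point operator by $O(e^{-cL})$ if we make three replacements. We use the layer profiles as coefficients, delete $u_j^2$ on the inlet half, and delete $\tilde u_j^2$ on the outlet half.

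After these replacements, values on the inlet halves no longer feed back. On each outlet half the output is a multiple of the solution $n$ of \eqref{pert}. Eliminating the inlet halves leaves an operator of rank two plus an exponentially small remainder. The eigenvalues are therefore, with multiplicity, the zeros of an analytic $2\times2$ determinant
\[
\Delta(\sigma)\simeq1-M_1(\sigma)M_2(\sigma).
\]
Here $M_j=n_{\rm r}(\ell)/n(\ell)$ is computed from \eqref{pert} with $m=m_j$. At $y=\ell$, the function $n_{\rm r}$ is matched in $C^1$ to a multiple of the function $n$ of the opposite wall.

\subsubsection{Evaluation of the determinant}

Let $\nu(\sigma)=(\sqrt{v^2+4\sigma}-v)/2$. The ratio $p=n'/n$ solves
\[
p'=\sigma+2U^2-(v+2p_\Phi)p-p^2,\qquad p(0)=0 .
\]
The ratio $k'/k$ solves the same equation with $p_Y$ in place of $p_\Phi$ and without $2U^2$.

For $\Re\sigma\ge0$, both ratios stay bounded and have non-negative real part. For $\sigma$ in a small disc $|\sigma|\le\sigma_0$, they stay within $2|\sigma|/v$ of their non-negative values at $\sigma=0$. In either case the equations are contracting. By \eqref{est}, both ratios equal $\nu+O(e^{-c(y-y_F)})$ for $y\ge y_F$. Thus \eqref{green} gives, with relative error $O(e^{-cL})$,
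\begin{equation}\label{Mj}
M_j(\sigma)=\frac v{v+2\nu}\;\frac{n(0)-2\lambda\int_0^\ell U^2Tnk\,dy}{n(\ell)k(\ell)} .
\end{equation}

Suppose $|\sigma|\le\sigma_0$. For $1\le y\le y_F$, \eqref{low} gives $n'/n\ge c$ at $\sigma=0$. So, if $\sigma_0$ is small,
\[
|nk(y)|\le Ce^{-c(y_F-y)}|nk(y_F)|\qquad(y\le y_F).
\]
For $y\ge y_F$ we have $nk(y)=nk(y_F)e^{2\nu(y-y_F)+O(1)}$, while $U^2\le\epsilon e^{-2\kappa(y-y_F)}$. The right side of \eqref{Mj} is therefore $e^{-2\nu(\ell-y_F)}$ times a bounded analytic function. At $\sigma=0$ it is $\simeq F'(m_j)$, by the formula in the proof of Lemma~\ref{l2}. We conclude that
\begin{equation}\label{Delta}
\Delta(\sigma)\simeq1-\mathcal M(\sigma)e^{-2\nu(\sigma)L_g},\qquad L_g=L-y_{F,1}-y_{F,2}\ge cL .
\end{equation}
The function $\mathcal M$ is analytic on the disc and real on the real axis. It is bounded uniformly in $L$ and $K$, and $\mathcal M(0)\simeq M$.

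Suppose instead $\Re\sigma\ge0$ and $\sigma_0\le|\sigma|\le C$. Then $\Re\nu\ge c$ and $|nk|$ is non-decreasing. Equations \eqref{Mj} and \eqref{est} give $M_j\simeq0$, so there is no eigenvalue in this region.

\subsubsection{Stability}

For bounded $\zeta$ and $\sigma=v\zeta/L_g$, equation \eqref{Delta} becomes
\begin{equation}\label{roots}
\Delta=1-Me^{-2\zeta}+O(1/L).
\end{equation}
If $|M|\ge1+c$, Rouch\'e's theorem gives an eigenvalue with $\Re\zeta=\frac12\ln|M|+o(1)>0$. If $|M|\le1-c$, choose $\sigma_0$ so small that $|\mathcal M|\le1-c/2$. Since $\Re\nu\ge0$ whenever $\Re\sigma\ge0$, the pattern is then stable.

\subsection{Sequence of bifurcations}

\emph{Proof of (a).} Take a cycle with $M\ne1$, and join $\ln R\Psi$ to $\ln\Phi$ by a cut-off near $x=\ell$. This solves the steady equations for $\ln u_j$, viewed as a map on $C^2[0,L]^2$, with an exponentially small error. The second derivative of this map is bounded uniformly in $L$. By Section~\ref{s:spec} and $\Delta(0)\simeq1-M$, its first derivative has an inverse bounded by a power of $L$.

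The Newton--Kantorovich theorem gives a steady pattern exponentially close to the approximation. It is unique within a distance that is a negative power of $L$.

Conversely, every pattern satisfies \eqref{approx}. The function $F$ is bounded above, $m-F(m)$ increases from $0$ to $\infty$, and
\begin{equation}\label{sum}
\sum_j\big(m_j-F(m_j)\big)\simeq2\Lambda>0 .
\end{equation}
Hence $(m_1,m_2)$ lies in a compact set. All cycles are non-degenerate, so this pair is exponentially close to one of them, and uniqueness applies. Stability was determined above.

\emph{Proof of (b).} Put $H(m)=m+F(m)$. Every cycle satisfies $H(m_1)=H(m_2)$. For small $\Lambda$, \eqref{sum} forces both $m_j$ into a region near $-\infty$ where $0<F'<1$. There $H$ is increasing, so $m_1=m_2$ is the unique fixed point and $0<M<1$. By uniqueness, the pattern is symmetric.

\emph{Proof of (d).} Let $\Lambda\to\infty$, and let $m_1\le m_2$ satisfy \eqref{cycle} with errors at most $1$. Then $m_2-F(m_2)\ge\Lambda-1$, so $m_2\to+\infty$. Since $\gamma>1$, we get $H(m_2)\to-\infty$. As $|H(m_1)-H(m_2)|\le2$, it follows that $|m_1|\to\infty$.

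By Lemma~\ref{l2}, the only limit points of $M$ are $\gamma^2$ and $-\gamma$. So there is $K_0$ such that $|M|\ge(1+\gamma)/2$ for $K\ge K_0$. Equations \eqref{approx} and \eqref{roots} then give instability.

\emph{Proof of (c).} For a very negative level $H_0$, the equation $H(m)=H_0$ has two solutions $m_1<m_2$, with $H'(m_1)>0>H'(m_2)$. They form a cycle for $\Lambda=m_2-F(m_1)$, and $M\to-\gamma<-1$ as $H_0\to-\infty$.

Increase $H_0$ until one of the two derivatives first vanishes. If $H'(m_1)=0$, then $M=-F'(m_2)\ge1$. If $H'(m_2)=0$, then $M=-F'(m_1)>-1$. The analytic function $M+1$ must therefore change sign on the way. At its first change of sign,
\[
\frac{d\Lambda}{dH_0}=\frac{1-M}{H'(m_1)H'(m_2)}<0 .
\]
Call the corresponding gain $K_b$; it exceeds $1$ by \eqref{sum}. Near $K_b$ the cycle is parametrized by $K$, with $-1<M<0$ below $K_b$ and $M<-1$ above. The construction in (a) gives an analytic branch of asymmetric patterns. They are stable for fixed $K$ slightly below $K_b$.

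Here $L_g=L-O(1)$. By \eqref{roots}, the branch has a simple eigenvalue
\[
\sigma_1(K)=\tau^{-1}\big(\tfrac12\ln|M|+\tfrac{i\pi}2+o(1)\big).
\]
Its real part is analytic in $K$ and changes sign at an isolated point $K_b+o(1)$. At that point $\sigma_1=i\omega_1$.

We check that there is no resonance. First, $\Delta(0)$ is close to $2$. Next, for small $\sigma_0$, the functions $\ln|\mathcal M(i\omega)|$ and $\Re\nu(i\omega)=\omega^2/v^3+\cdots$ are analytic in $\omega^2$, with uniform bounds. So $\ln|\mathcal Me^{-2\nu L_g}|$ decreases in $\omega^2$ at a rate at least $cL$. It is $\simeq0$ at $\omega_1$, hence at most $-c/L$ for $2\omega_1\le\omega\le\sigma_0$. By \eqref{Delta}, no higher multiple of $i\omega_1$ is an eigenvalue.

The Lyapunov--Schmidt reduction for Hopf bifurcation \cite{Kiel} now leaves one complex equation in the amplitude, $\omega$ and $K$. At zero amplitude it is a non-vanishing multiple of $\sigma_1(K)-i\omega$, which has degree $\pm1$ in the $(\omega,K)$ plane. It therefore has a solution for every small amplitude. These are non-constant periodic solutions, with periods tending to $2\pi/\omega_1=4\tau(1+o(1))$. \qed

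\subsection{Discussion}

One step of the map exchanges the two waves. A fixed point is thus a symmetric pattern, and an orbit of period two is a \emph{steady} asymmetric pattern. Blinking corresponds to the next period doubling, which explains the period $4\tau$. It modulates a state that already has a major and a minor wave, as was observed in \cite{GCD}.

Since $d\kappa/d\epsilon=1/v$, the gain changes by a factor of order one when $\epsilon$ changes by $v/L$. The symmetric window is therefore narrow, and this scale decreases with $v$ as the onset approaches $\ea$. A barely visible symmetric range, taken in \cite{GCD} as evidence of an absolute onset, is also compatible with an onset controlled by reflections.

\section{The filling state in the absolute regime}\label{s:abs}

\subsection{Description of the state}

\begin{theorem}\label{t4}
Consider the real case with $\lambda>1$ and $\epsilon>\ea$. There are $L_0$ and $r_0>0$ such that, for $L\ge L_0$ and $0\le r\le r_0$, an exponentially stable steady pattern exists with
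\[
\|A-A_*\|_\infty+\|B\|_\infty\le Cr .
\]
Here $(A_*,0)$ is a steady solution for $r=0$, and $c\le A_*\le\sqrt\epsilon$ on the whole channel.
\end{theorem}

\subsection{Derivation}

Take $r=0$ and $B=0$, and choose $k>0$ with $\alpha^2+k^2<\epsilon$. A small multiple of $e^{\alpha x}\sin kx$ on $[0,\pi/k]$, extended by zero, is a subsolution. The constant $\sqrt\epsilon$ is a supersolution. A steady solution $A_*$ lies between them.

It increases, because $(e^{-sx}A_*')'\le0$ and $A_*'(L)=0$. The flux $J=sA_*-A_*'$ satisfies $J(0)=0$, $J(L)\le s\sqrt\epsilon$ and $J'=(\epsilon-A_*^2)A_*\ge0$. Hence $A_*'\le sA_*$, and the subsolution gives $A_*\ge c$. The bound on $\int J'$ then provides $x_0$, independent of $L$, such that $\lambda A_*^2\ge\epsilon(1+\lambda)/2$ for $x\ge x_0$.

The linearization at $(A_*,0)$ consists of
\[
\mathcal L_A=\partial_x^2-s\partial_x+\epsilon-3A_*^2,\qquad
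\mathcal L_B=\partial_x^2+s\partial_x+\epsilon-\lambda A_*^2 .
\]
Direct calculation gives
\[
\mathcal L_AA_*=-2A_*^3,\qquad\mathcal L_B(e^{-sx}A_*)=-(\lambda-1)e^{-sx}A_*^3 .
\]
Put $V_A=A_*+\delta$ and $V_B=1+Ne^{-sx}A_*$, with $\delta$ small and $N$ large. These functions lie between positive constants, and satisfy $\mathcal L_AV_A\le-cV_A$ and $\mathcal L_BV_B\le-cV_B$. Their derivatives vanish at the respective outlets, and their inlet fluxes are $s\delta$ and $s$. All these bounds are uniform in $L$.

Now let $r$ be small. By the maximum principle, the set
\[
|A-A_*|\le bV_A,\qquad|B|\le bV_B
\]
is invariant for $Cr\le b\le b_0$. Indeed, the nonlinear remainders are $O(b^2)$ and the reflected fluxes are $O(r)$.

The difference of two solutions in this set solves a linear system. Its coefficients are within $O(b_0)$ of those of $\mathcal L_A$ and $\mathcal L_B$, and its boundary coupling is $O(r)$. For small $b_0$ and $r_0$, the pair $e^{-ct/2}(V_A,V_B)$ is a barrier for its modulus. The flow therefore contracts the set onto a unique steady state. This state is non-negative because the flow preserves non-negativity. Taking $b=Cr$ gives the estimate. \qed

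\subsection{Discussion}

Below $\ea$, the position of a front is set by the weak reflected signal. A displacement of the front changes the damping of that signal, and returns amplified by the factor $\gamma>1$. Above $\ea$, the wave sustains itself at its inlet and no longer depends on this feedback. The association of filling states with absolute instability goes back to Cross \cite{Cross86,Cross88}. Theorems~\ref{t3} and \ref{t4} prove that, in the range of the main result, the change of stability occurs at $\ea$.

\section*{Conclusion}

We have analysed the two-wave Ginzburg--Landau model with advection, reflection and nonlinear coupling present together. The absolute threshold controls the onset only for $|r|\lesssim Le^{-L/\xi_{\rm abs}}$. When waves appear in the convective range, their dynamics at finite gain is that of a one-dimensional map. For real coefficients, the model has symmetric, asymmetric, blinking and filling states, the four types reported in \cite{GCD}. In the range $\alpha/2<\beta<\alpha$, the convective/absolute transition marks the return of a stable steady pattern.

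Some limits should be stated. All results concern the boundary conditions \eqref{bc}. For complex coefficients, the map is justified over any fixed number of transits, but the long-time results are proved only in the real case. For $\beta\le\alpha/2$, the instability of all steady patterns is established only while $\kappa<2\beta$. We have not determined the stability of the periodic solutions, or the nonlinear dynamics in the crossover $|r|\sim r_*$. The Eckhaus transition studied in \cite{GCD} is not addressed.

\end{document}
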